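# Components of the Emerton–Gee stack for GL₂ and cones over rational normal scrolls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K/\mathbb Q_p$ be unramified. For $p>3$, Kansal and Savoie determined which irreducible components of the reduced Emerton–Gee stack for $\mathrm{GL}_2$ are smooth, which are normal, and which have Gorenstein normalization. We give a short proof of their theorem, valid for every odd $p$. We show that the singularities of the normalized components are, smooth-locally, products of cones over rational normal scrolls. The only coherent cohomology needed is that of line bundles on $\mathbb P^1$.

## 1. Introduction

Let $p$ be an odd prime, let $K/\mathbb Q_p$ be unramified of degree $f$ with residue field $\mathbb F_q$, and let $\mathbb F$ be a sufficiently large finite field of characteristic $p$. Label the embeddings $\kappa_j:\mathbb F_q\to\mathbb F$ by $j\in\mathbb Z/f$, with $\kappa_{j+1}^p=\kappa_j$. The irreducible components $\mathcal X(\sigma)$ of the reduced Emerton–Gee stack $\mathcal X_{2,\mathrm{red}}$ are indexed by the Serre weights
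$$\sigma=\bigotimes_j\big({\det}^{m_j}\otimes\operatorname{Sym}^{n_j}\mathbb F_q^2\big)\otimes_{\kappa_j}\mathbb F,\qquad 0\le n_j\le p-1 .$$
The weight is *Steinberg* if every $n_j=p-1$. A *string* is a sequence of at least two consecutive indices $a,\dots,b$ in $\mathbb Z/f$ with
$$(n_a,\dots,n_b)=(0,p-2,\dots,p-2,p-1).$$

Call a resolution of singularities $\pi:Y\to Z$ *rational* if $R\pi_*\mathcal O_Y=\mathcal O_Z$ and $R^i\pi_*\omega_Y=0$ for $i>0$. By Grothendieck duality, $Z$ is then Cohen–Macaulay and $\pi_*\omega_Y=\omega_Z$. A variety with such a resolution is *resolution-rational*; it is in particular normal. Rationality of $\pi$ is local on $Z$, and it is preserved by products, by the Künneth formula.

**Theorem A.** *Let $p$ be odd.*

1. *$\mathcal X(\sigma)$ fails to be smooth if and only if either* (a) *$n_j=p-2$ for all $j$, or* (b) *there is a string.*
2. *In case* (a), *$\mathcal X(\sigma)$ is not normal. Its normalization has a smooth cover by a resolution-rational variety that is not Gorenstein. The non-normal locus has codimension $f$, and its complement is smooth.*
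3. *In case* (b), *$\mathcal X(\sigma)$ is normal and has a smooth cover by a resolution-rational variety. It is Gorenstein if and only if every string has cardinality $2$, and it is then a local complete intersection. The codimension of the singular locus is the least cardinality of a string, so it is at least $2$.*

### Previous work

For $p>3$ this is the main theorem of Kansal and Savoie [KS, Thm. 1.1]. Theirs is the only proof I know of.

- For smoothness of the non-Steinberg components outside (a) and (b), they quote Guzman–Kansal–Kountouridis–Savoie–Wang [GKKSW].
- For the singular cases, they start from the local models and tables of Le Hung–Mézard–Morra [LHMM] for tame types. They carry out eight matrix computations and sort the charts into five classes. They then use Koszul resolutions and three spectral sequences to test normality and to bound the rank of the dualizing sheaf. Finally they translate from types back to weights.
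- For Steinberg weights, they use an argument of Gee with semistable deformation rings.

### What is new

Let $C(d_1,\dots,d_k)$ be the affine cone over the rational normal scroll of type $(d_1,\dots,d_k)$, recalled in §4. Write $C_k=C(2,\dots,2)$, with $k$ entries. We obtain Theorem A by identifying the singularities.

**Theorem B.** *Suppose* (a) *fails, and let the strings have cardinalities $k_1+1,\dots,k_u+1$. Then $\mathcal X(\sigma)$ has a smooth cover by charts, each of which is the product of a smooth variety with some of the cones $C_{k_1},\dots,C_{k_u}$. One chart involves all of these cones.*

*In case* (a), *the normalization has a smooth cover by two charts. One is smooth. The other is open in the product of a smooth variety with $C(1,1,2,\dots,2)$, where $2$ occurs $f$ times, and it contains points over the vertex.*

Theorem B (apart from the quadric cone $C_1$, which appears in [KS]) and the singular cases for $p=3$ appear to be new. The proof is simpler in three ways.

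- One lattice equation, $(\ast)$ below, describes every non-Steinberg component. It replaces the computations with tame types, the tables, and the appeal to [GKKSW].
- One change of coordinates turns the resolution into a vector bundle on $\mathbb P^1$. It replaces the Koszul complexes, the spectral sequences and the rank estimates.
- The Steinberg case follows from Tate duality, without leaving characteristic $p$.

Several ideas are borrowed. Building a chart by straightening $\varphi$-conjugation comes from [PR] and [LHMM]. Lemma 2 is a variant of [LHMM, Prop. 3.2.4, Lem. 3.3.7], sharpened to cover $p=3$. Cutting the cycle $\mathbb Z/f$ to obtain a product is from [KS, §4.2]. Snowden [Sn] studied closely related cones through vector bundles on $\mathbb P^1$, in connection with ordinary deformation rings. All of these steps are proved below; no result of [KS], [GKKSW], [LHMM] or [Sn] is assumed.

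## 2. Notation and quoted results

Let $G=\mathrm{GL}_2$ over $\mathbb F$. For an $\mathbb F$-algebra $A$, put
$$LG(A)=G(A((v))),\qquad L^+(A)=G(A[[v]]),\qquad L_1^+=\ker(L^+\to G).$$
For a matrix $P$ over $A((v))$, let $\operatorname{val}P$ be the least exponent of $v$ occurring in $P$. Let $\operatorname{res}P$ be the coefficient of $v^{-1}$. Put $t=\operatorname{diag}(1,v)$ and $w=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

The ind-scheme $\mathrm{Gr}_1=L_1^+\backslash LG$ is a $G$-torsor over the affine Grassmannian. It contains $G=L_1^+\backslash L^+$ as a closed subscheme. The *big cell* $\Omega$, with $\Omega(A)=G(A[v^{-1}])$, is an open neighbourhood of $G$ in $\mathrm{Gr}_1$ [Zh, §2.3].

Let $\varphi$ be the $A$-linear substitution $v\mapsto v^p$. Let $\mathcal R$ be the stack over $\mathbb F$ of rank two étale $\varphi$-modules for $K$. Its $A$-points are tuples $(M_j)_{j\in\mathbb Z/f}$ of rank two projective $A((v))$-modules with isomorphisms $\varphi^*M_{j-1}\to M_j$. A tuple $F\in LG(A)^f$ defines such an object. The isomorphisms from $F$ to $F'$ are the $P\in LG(A)^f$ with $F'=P*F$, where
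$$(P*F)_j=P_jF_j\varphi(P_{j-1})^{-1}.$$

Each $\mathcal X(\sigma)$ is a reduced algebraic stack of finite type and dimension $f$ [EG, Thm. 1.2.1]. For non-Steinberg $\sigma$ we use three foundational results. They hold for all odd $p$, and none of them concerns singularities.

**(Q1)** *There is a closed immersion $\mathcal X(\sigma)\to\mathcal R$. It sends a Galois representation to the étale $\varphi$-module of its restriction to the Kummer tower $K_\infty$.*

Indeed, $\mathcal X(\sigma)$ is closed in the potentially Barsotti–Tate stack of a suitable non-scalar tame type [CEGS, Thm. 1.2]. By [BBH+, Thm. 4.5], that stack is isomorphic to one whose reduced substack is, by construction, closed in $\mathcal R$.

**(Q2)** *The $\varphi$-module of every $\overline{\mathbb F}$-point of $\mathcal X(\sigma)$ has a basis in which the $j$-th Frobenius matrix lies in $v^{1-m_j}L^+t^{-(n_j+1)}$ for all $j$.*

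Such a point has a crystalline lift with Hodge–Tate weights $\{1-m_j,-m_j-n_j\}$ [CEGS, Thm. 1.2]. The statement is then [GLS, Thm. 4.22], reduced modulo the uniformizer and written covariantly.

**(Q3)** *For $h\ge0$, let $\mathcal C_h$ be the quotient stack of $\{F\in LG^f:\operatorname{val}F_j^{\pm1}\ge-h\text{ for all }j\}$ by the $*$-action of $(L^+)^f$. Then $\mathcal C_h\to\mathcal R$ is representable and proper* [PR, Cor. 2.6], [EG′, Thm. 5.4.11].

The standard facts used for Steinberg weights are stated in §6. We repeatedly use that a proper monomorphism is a closed immersion.

## 3. One equation for all non-Steinberg components

Fix a non-Steinberg $\sigma$. Define integers $e_j$ and $s_j$ by
$$(e_{j-1},s_j)=\begin{cases}(0,\;n_j+1)&\text{if }n_j\le p-3,\\ (1,\;1)&\text{if }n_j=p-2,\\ (1,\;0)&\text{if }n_j=p-1.\end{cases}\tag{1}$$
Thus $e_j\le1$ and $s_j\le p-2$.

Apply the change of basis $P_j=(tw)^{e_j}$ to the matrices in (Q2). Since
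$$t^{-r}\varphi(tw)^{-1}=v^{-r}\,w\,t^{-(p-r)},$$
the new $j$-th matrix lies in $t^{e_j}L^+t^{-s_j}$, up to a power of $v$ that depends only on $\sigma$ and $j$. We remove these powers by tensoring with a fixed rank one $\varphi$-module, which is an automorphism of $\mathcal R$. So we may regard $\mathcal X(\sigma)$ as a closed substack of $\mathcal R$, each of whose $\overline{\mathbb F}$-points admits Frobenius matrices
$$F_j\in t^{e_j}L^+t^{-s_j}.\tag{2}$$

For a line $\ell\subset A^2$, that is, a point of $\mathbb P^1(A)$, and for $s\ge0$, define the lattice
$$\Lambda_s(\ell)=\ell[[v]]+v^sA[[v]]^2 .$$
The lattice $\Lambda_0=A[[v]]^2$ does not depend on $\ell$. The group $L_1^+$ preserves both $\Lambda_0$ and $\Lambda_1(\ell)$. We may therefore define a closed subscheme $Y\subset(\mathrm{Gr}_1\times\mathbb P^1)^f$ by
$$F_j\,\Lambda_{s_j}(\ell_{j-1})=\Lambda_{e_j}(\ell_j)\qquad(j\in\mathbb Z/f).\tag{$\ast$}$$
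When every $\ell_j$ is the first coordinate axis, $(\ast)$ is exactly (2).

Let $Z\subset\mathrm{Gr}_1^f$ be the scheme-theoretic image of $Y$. Let $\pi:Y\to Z$ be the projection, which is proper. Let $\widetilde Z\subset LG^f$ be the preimage of $Z$. The group $G^f$ acts on $Y$ by $(F_j,\ell_j)\mapsto(g_jF_jg_{j-1}^{-1},g_j\ell_j)$, and hence it acts on $Z$ and $\widetilde Z$.

**Lemma 1.** *$Y$ is smooth and geometrically connected, of dimension $5f$.*

*Proof.* The $G^f$-action makes $Y\to(\mathbb P^1)^f$ a Zariski locally trivial fibration. Its fibre is the product of the spaces
$$L_1^+\backslash t^{e_j}L^+t^{-s_j}\cong(t^{-e_j}L_1^+t^{e_j})\backslash L^+ .$$
For $e_j=0$ this space is $G$. For $e_j=1$ it is the quotient of the smooth connected $8$-dimensional group $A\mapsto G(A[v]/v^2)$ by the $4$-dimensional subgroup of lower triangular matrices whose diagonal entries are $1$ modulo $v$. ∎

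**Lemma 2.** *Let $A$ be an $\mathbb F$-algebra and let $F\in\widetilde Z(A)$.*

1. *If $P\in LG(A)^f$ and $P*F\in\widetilde Z(A)$, then $P\in L^+(A)^f$.*
2. *The map $P\mapsto P*F$ is a bijection from $L_1^+(A)^f$ onto the coset $L_1^+(A)^f\cdot F$.*

*Proof.* Since $v^s\Lambda_0\subset\Lambda_s(\ell)\subset\Lambda_0$, equation $(\ast)$ gives
$$\operatorname{val}F_j\ge-s_j,\qquad\operatorname{val}F_j^{-1}\ge-e_j.\tag{3}$$
These closed conditions hold on $Y$, hence on $Z$.

We have $s_j+e_j\le p-1$. Call it the *boundary case* if equality holds for every $j$. Then every $e_j=1$, so every $s_j\le1$ by (1). Hence $p=3$ and $s_j=e_j=1$ for all $j$. In this case $(\ast)$ shows that $\operatorname{res}F_j$ kills $\ell_{j-1}$ and has image in $\ell_j$. So on $Y$, and therefore on $Z$,
$$\operatorname{res}F_{j+1}\cdot\operatorname{res}F_j=0.\tag{4}$$

*Part 1.* Put $F'=P*F$, so that $\varphi(P_{j-1})=F_j'^{-1}P_jF_j$. Suppose that $\nu=\min_j\operatorname{val}P_j$ is negative. If $\operatorname{val}P_{j-1}=\nu$, then (3) gives
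$$p\nu\ \ge\ \operatorname{val}P_j-s_j-e_j\ \ge\ \nu-(p-1)\ \ge\ p\nu .$$
Thus $\operatorname{val}P_j=\nu=-1$ and $s_j+e_j=p-1$. Going round the cycle, we find that we are in the boundary case. Comparing coefficients of $v^{-3}$ gives
$$\operatorname{res}P_{j-1}=\operatorname{res}(F_j'^{-1})\cdot\operatorname{res}P_j\cdot\operatorname{res}F_j .$$
Applying this twice and using (4) gives $\operatorname{res}P_{j-1}=0$, a contradiction. So $P$ is integral. Exchanging $F$ and $F'$ shows that $P^{-1}$ is integral too.

*Part 2.* By (3), $F_j\varphi(P_{j-1})^{-1}F_j^{-1}\in L_1^+(A)$ whenever $P_{j-1}\in L_1^+(A)$. So $P*F$ lies in the coset.

Conversely, let $F'=UF$ with $U\in L_1^+(A)^f$. Write $P=1+Q$ with $Q\in v\operatorname{Mat}_2(A[[v]])^f$. The equation $P*F=F'$ becomes
$$Q=(U-1)+T(Q),\qquad T(Q)_j=F_j'\varphi(Q_{j-1})F_j^{-1}.$$
It has the unique solution $\sum_{i\ge0}T^i(U-1)$, provided that $T$ is topologically nilpotent.

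We have $\operatorname{val}T(Q)_j\ge p\operatorname{val}Q_{j-1}-s_j-e_j$. So $T$ does not lower positive valuations, and it strictly raises valuations that are at least $2$. It remains to see that $T$ acts nilpotently on the coefficients of $v$. Outside the boundary case, some step $j-1\to j$ kills this coefficient, so $T^f$ acts by zero. In the boundary case the step is $X\mapsto\operatorname{res}F_j'\cdot X\cdot\operatorname{res}(F_j^{-1})$, so $T^2$ acts by zero, by (4). ∎

**Proposition 3.** *We have $\mathcal X(\sigma)\cong[Z/G^f]$. In particular, $Z$ is a smooth cover of $\mathcal X(\sigma)$, and $\dim Z=5f$.*

*Proof.* By Lemma 2(2), the $*$-action of $(L_1^+)^f$ preserves $\widetilde Z$ and is free, with quotient $Z$. Since $L^+=G\ltimes L_1^+$, we get
$$[Z/G^f]=[\widetilde Z/(L^+)^f].$$
By (3), this is a closed substack of $\mathcal C_p$. Its map to $\mathcal R$ is proper by (Q3) and a monomorphism by Lemma 2(1), so it is a closed immersion.

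By (2), this closed substack contains every $\overline{\mathbb F}$-point of the reduced finite type stack $\mathcal X(\sigma)$. So it contains $\mathcal X(\sigma)$. By Lemma 1, it is integral of dimension at most $5f-4f=f$. Since $\dim\mathcal X(\sigma)=f$, the two are equal. ∎

The next lemma is all we need to know about a single equation $(\ast)$. "Determines" refers to points with values in an arbitrary $\mathbb F$-algebra $A$.

**Lemma 4.** *Consider the equation $F\Lambda_s(\ell)=\Lambda_e(\ell')$ over $A$, with $s\ge0$ and $e\in\{0,1\}$.*

1. *If $s=e=1$, then $F$ and either line determine the other line.*
2. *Suppose that $F\notin L^+$ at every point of $\operatorname{Spec}A$; this is automatic if $s\ne e$. Then $F$ determines $\ell$ if $s>0$, and $F$ determines $\ell'$ if $e=1$.*
3. *If $s=e=1$ and $F\in\Omega(A)$, the equation holds if and only if*
$$F=g(1+v^{-1}N),\qquad g\in G(A),\quad g\ell=\ell',\quad N\in\operatorname{Hom}(A^2/\ell,\ell).$$

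*Proof.* Part 1 holds because $\Lambda_1(\ell)$ determines $\ell$.

For part 2, note that $\det F$ has valuation $e-s$ at every point. Suppose $s>0$. Then $e-s\le0$, so the hypothesis forces $F$ to have a pole at every point. The polar part of $F$ is a linear map
$$A^2\to v^{-s}\Lambda_0/\Lambda_0,\qquad x\mapsto Fx .$$
It kills $\ell$ and is nonzero at every point. The induced map from the line bundle $A^2/\ell$ is therefore injective, so the kernel is exactly $\ell$. It follows that $F$ determines $F\Lambda_s(\ell)=\Lambda_e(\ell')$, and this is trivially true for $s=0$ as well. If $e=1$, this lattice determines $\ell'$.

For part 3, suppose the equation holds. Then $vF$ is integral, so $F=g(1+v^{-1}N)$ with $g\in G(A)$ and $N\in\operatorname{Mat}_2(A)$. The inclusion $F\ell\subset\Lambda_1(\ell')$ gives $N\ell=0$ and $g\ell=\ell'$. The inclusion $F(vA^2)\subset\Lambda_1(\ell')$ then gives $NA^2\subset\ell$. Conversely, for such $N$ the matrices $1\pm v^{-1}N$ are mutually inverse and preserve $\Lambda_1(\ell)$. ∎

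## 4. Cones over scrolls

Let $d_1,\dots,d_k$ be positive integers with sum $d\ge2$. Let $E=E(d_1,\dots,d_k)$ be the total space of $\bigoplus_i\mathcal O(-d_i)$ on $\mathbb P^1=\operatorname{Proj}\mathbb F[x,y]$. Put
$$R=\mathbb F\big[\,x^ay^{d_i-a}z_i:\ 1\le i\le k,\ 0\le a\le d_i\,\big]\subset\mathbb F[x,y,z_1,\dots,z_k],$$
and $C=C(d_1,\dots,d_k)=\operatorname{Spec}R$. The displayed generators embed $E$ as a closed subscheme of $\mathbb P^1\times\mathbb A^{d+k}$, and $C$ is its image in $\mathbb A^{d+k}$. The following lemma is classical.

**Lemma 5.** *The map $E\to C$ is a rational resolution. The variety $C$ has dimension $k+1$, and its singular locus is the vertex. At the vertex, $\omega_C$ needs exactly $d-1$ generators. Thus $C$ is Gorenstein if and only if $d=2$, and it is then a hypersurface.*

*Proof.* The map is proper. Away from the vertex, some $x^{d_i}z_i$ or $y^{d_i}z_i$ is locally invertible, so $[x:y]$ is recovered as a ratio of generators. Hence the map is an isomorphism there. The embedding dimension at the vertex is $d+k>k+1$. So the vertex is singular, and $C$ is a hypersurface if $d=2$.

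For $c\ge0$, write $\mathcal O_E(c)$ for the pullback of $\mathcal O(c)$. Then
$$H^*(E,\mathcal O_E(c))=\bigoplus_{\alpha\in\mathbb Z_{\ge0}^k}H^*\Big(\mathbb P^1,\mathcal O\big(c+\textstyle\sum_i\alpha_id_i\big)\Big)\,z^\alpha .$$
All the degrees are nonnegative, so the higher cohomology vanishes. A monomial in $x,y$ of degree $c+\sum\alpha_id_i$ is a product of one monomial of degree $c$ and, for each $i$, of $\alpha_i$ monomials of degree $d_i$. Hence $H^0(E,\mathcal O_E)=R$, and the graded $R$-module $H^0(E,\mathcal O_E(c))$ is minimally generated by the $c+1$ monomials with $\alpha=0$. It remains to note that $\omega_E=\mathcal O_E(d-2)$. ∎

Two bundles of matrices will occur. If $\ell$ is spanned by $\binom xy$, the elements of $\operatorname{Hom}(A^2/\ell,\ell)$ and of $\operatorname{Hom}(A^2,\ell)$ are, respectively,
$$z\begin{pmatrix}-xy&x^2\\-y^2&xy\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}xz_1&xz_2\\yz_1&yz_2\end{pmatrix}.\tag{5}$$
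So these bundles are $\mathcal O(-2)$ and $\mathcal O(-1)^2$. Their matrix entries are, up to sign, exactly the corresponding generators of $R$.

## 5. Proof of Theorems A and B for non-Steinberg weights

Smoothness, normality, the Gorenstein and complete intersection properties, and codimension can all be checked on a smooth cover. Normalization commutes with smooth base change. By Proposition 3, it therefore suffices to study $Z$.

Call $j$ a *link* if $s_j=e_j=1$, and think of it as joining $\ell_{j-1}$ to $\ell_j$. By (1), case (a) is the case in which every index is a link.

### 5.1. A chain of links

For $k\ge1$, let $Y_k$ be the scheme of tuples $(F_1,\dots,F_k;\ell_0,\dots,\ell_k)$, with $F_i\in\mathrm{Gr}_1$, satisfying
$$F_i\Lambda_1(\ell_{i-1})=\Lambda_1(\ell_i)\qquad(1\le i\le k).$$
Let $Z_k\subset\mathrm{Gr}_1^k$ be its scheme-theoretic image. We describe $Y_k\to Z_k$ over two open sets that cover $Z_k$.

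*Outside $G^k$.* On the open set where $F_i\notin G$, Lemma 4(2) determines $\ell_i$, and Lemma 4(1) then determines all the lines. So the map is a proper monomorphism there, and hence an isomorphism onto its image.

*Over $\Omega^k$.* By Lemma 4(3), $F_i=g_i(1+v^{-1}N_i)$. The $g_i$ and $N_i$ are coordinates on $Z_k\cap\Omega^k$. Make the invertible change of coordinates
$$h_i=g_i\cdots g_1,\qquad N_i'=h_{i-1}^{-1}N_ih_{i-1}\qquad(h_0=1).$$
The equations become
$$\ell_i=h_i\ell_0,\qquad N_i'\in\operatorname{Hom}(A^2/\ell_0,\ell_0).\tag{6}$$
The $h_i$ are arbitrary, and the first equations merely eliminate $\ell_1,\dots,\ell_k$. By (5), the map $Y_k\to Z_k$ over $\Omega^k$ is therefore
$$G^k\times E(2,\dots,2)\longrightarrow G^k\times C_k.\tag{7}$$

### 5.2. The case where (a) fails

The links divide the lines into maximal chains $\ell_{a-1},\dots,\ell_{b-1}$, with $b\ge a$. Here $a,\dots,b-1$ are links, while $a-1$ and $b$ are not. Call a chain *free* if $e_{a-1}=0$ and $s_b=0$.

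The pair $(0,0)$ does not occur in (1). So a free chain has $b>a$, and its pairs $(e_{j-1},s_j)$ for $a\le j\le b$ are
$$(0,1),\ (1,1),\ \dots,\ (1,1),\ (1,0).$$
By (1), this says that $a,\dots,b$ is a string. Conversely, every string gives a free chain.

The lines of a free chain occur only in the equations of its own links, because $\Lambda_0$ does not depend on a line. Hence
$$Y=Y^\circ\times Y_{k_1}\times\dots\times Y_{k_u},\qquad Z=Z^\circ\times Z_{k_1}\times\dots\times Z_{k_u}.$$
Here $Y^\circ$ collects the remaining matrices, lines and equations, and $Z^\circ$ is its image after forgetting the lines. Every factor of $Y$ is smooth, by Lemma 1.

Now consider a chain that is not free. If $e_{a-1}=1$, then $s_{a-1}\ne e_{a-1}$, since $a-1$ is not a link. So $F_{a-1}$ determines $\ell_{a-1}$ by Lemma 4(2). If $s_b>0$, then likewise $s_b\ne e_b$, and $F_b$ determines $\ell_{b-1}$. In either case Lemma 4(1) determines all the lines of the chain. Thus $Y^\circ\to Z^\circ$ is a proper monomorphism, hence an isomorphism, and $Z^\circ$ is smooth.

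Together with §5.1, this proves Theorem B when (a) fails. If there is no string, then $Z=Z^\circ$ is smooth. If there are strings, Lemma 5 gives the following.

- The map $\pi:Y\to Z$ is a rational resolution, so $Z$ is resolution-rational and normal.
- The singular locus of $Z$ is nonempty, of codimension $\min_i(k_i+1)$.
- At a point lying over the vertex of every cone, $\omega_Z$ needs $\prod_i(2k_i-1)$ generators. So $Z$ is not Gorenstein if some $k_i>1$.
- If every $k_i=1$, then each chart is a product of a smooth variety and hypersurfaces. So $Z$ is a local complete intersection.

This proves Theorem A(3), and the smoothness assertion for non-Steinberg weights.

### 5.3. Case (a)

Now $Y\subset Y_f$ is cut out by $\ell_f=\ell_0$. As in §5.1, $\pi$ is an isomorphism outside $\Sigma=Z\cap G^f$. Since $\dim Z=5f>4f$, the map $\pi$ is birational, and $Z\smallsetminus\Sigma$ is smooth.

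Over $\Omega^f$, use the coordinates (6). The extra condition is $h_f\ell_0=\ell_0$. A matrix preserving $\ell_0$ can be written uniquely as
$$h_f=\beta+X,\qquad X\in\operatorname{Hom}(A^2,\ell_0),$$
where the scalar $\beta$ is its eigenvalue on $A^2/\ell_0$. By (5), the part of $Y$ over $\Omega^f$ is therefore the open subset $\det(\beta+X)\ne0$ of
$$G^{f-1}\times\mathbb A^1\times E(1,1,2,\dots,2),$$
where $2$ occurs $f$ times. Let $W$ be the corresponding open subset of
$$G^{f-1}\times\mathbb A^1\times C(1,1,2,\dots,2).$$

Over $\Omega^f$, the map $\pi$ factors through a birational map $W\to Z\cap\Omega^f$ of affine varieties. This map is finite. Indeed, $X=h_f-\beta$, so the coordinate ring of $W$ is generated over that of $Z\cap\Omega^f$ by $\beta$, and $\beta$ satisfies the monic equation $\det(\beta-h_f)=0$. By Lemma 5, $W$ is normal. So $W$ is the normalization of $Z\cap\Omega^f$.

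The variety $W$ contains the points with $\beta\ne0$ and $X=N_1'=\dots=N_f'=0$, which lie over the vertex. This completes the proof of Theorem B in case (a). By Lemma 5, $Y$ is a rational resolution of the normalization of $Z$. The normalization is not Gorenstein, because $d=2f+2>2$.

Finally, $\Sigma$ is the locus $N_1'=\dots=N_f'=0$. As a set it is all of $G^f$, because every $h_f$ has an eigenline. If $h_f$ has distinct eigenvalues, both occur as values of $\beta$. The normalization then has two geometric points over the given point of $\Sigma$, so $Z$ is not normal there. Such points are dense in $\Sigma$, and the non-normal locus is closed. Hence the non-normal locus is exactly $\Sigma$. It has codimension $5f-4f=f$, and its complement is smooth. This proves Theorem A(2). ∎

## 6. Steinberg weights

A Steinberg weight satisfies neither (a) nor (b). So the following proposition completes the proof of both theorems.

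**Proposition 6.** *If $\sigma$ is Steinberg, then $\mathcal X(\sigma)$ is smooth.*

Let $\varepsilon$ be the mod $p$ cyclotomic character of $\mathrm{Gal}_K$. It is ramified, because $p$ is odd and $K$ is unramified. For $\lambda\in A^\times$, let $\mathrm{ur}_\lambda$ denote the unramified rank one $(\varphi,\Gamma)$-module with parameter $\lambda$, and also the corresponding character when $A$ is finite. Call a representation over a finite local $\mathbb F$-algebra $B$ *special* if it is an extension of $\mathrm{ur}_\lambda$ by $\varepsilon\,\mathrm{ur}_\lambda$ for some $\lambda\in B^\times$. We use three facts from [EG].

**(Q4)** After twisting by a fixed character, $\mathcal X(\sigma)$ has a dense open substack whose finite type points are special. This is part of the definition of the labelling [EG, §5.5, Thm. 6.5.1].

**(Q5)** The stack $\mathcal X_{1,\mathrm{red}}$ is a disjoint union of copies of $[\mathbb G_m/\mathbb G_m]$, each parametrizing the unramified twists of one character [EG, Prop. 7.2.17].

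**(Q6)** Let $D$ be a projective étale $(\varphi,\Gamma)$-module over a finite type $\mathbb F$-algebra $A$. The group $H^2(D)$ of its Herr complex is a finitely generated $A$-module. Its formation commutes with finite type base change, and it agrees with Galois cohomology when $A$ is finite [EG, Thms. 5.1.22, 5.1.29].

*Proof of Proposition 6.* Let $V=\mathbb G_m\times H^1(\mathrm{Gal}_K,\varepsilon)$, where the second factor is viewed as an affine space. The universal extension of $1$ by $\varepsilon$, twisted by $\mathrm{ur}_\lambda$, defines a map $V\to\mathcal X_{2,\mathrm{red}}$. The special representations over $B$ are exactly those coming from $V(B)$.

The scheme $V$ is integral, and by (Q4) its image contains a dense subset of the component $\mathcal X(\sigma)$. So the map factors through $\mathcal X(\sigma)$. Since $V$ is smooth, every special $B$-point lifts to a point of $\mathcal X(\sigma)$ along any surjection $B'\to B$ of finite local $\mathbb F$-algebras.

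By the infinitesimal criterion for smoothness, it now suffices to cover $\mathcal X(\sigma)$ by smooth morphisms $\operatorname{Spec}A\to\mathcal X(\sigma)$ with the following property: for each map from $A$ to a finite local $\mathbb F$-algebra $B$, the resulting representation $\rho_B$ is special.

Take any smooth affine chart of finite type, with $(\varphi,\Gamma)$-module $D$. The ring $A$ is reduced. By (Q4) and (Q5), Zariski locally $\det D\cong\varepsilon\,\mathrm{ur}_\mu$ for some $\mu\in A^\times$. Since $p$ is odd, we may pass to an étale cover and assume that $\mu=\lambda^2$. Put
$$H_\pm=H^2\big(D\otimes\varepsilon\,\mathrm{ur}_{\pm\lambda}^{-1}\big).$$
By (Q6) and Tate duality, $H_\pm\otimes_AB$ is a module of coinvariants:
$$H_\pm\otimes_AB\cong\big(\rho_B\otimes\mathrm{ur}_{\pm\lambda}^{-1}\big)_{\mathrm{Gal}_K}.\tag{8}$$

At a closed point of $\operatorname{Spec}A$, the representation has ramified determinant. So it has at most one unramified character among its Jordan–Hölder factors, counted with multiplicity. By (8), the fibre of $H_+\oplus H_-$ there has dimension at most $1$. By (Q4), the dimension is $1$ on a dense set of closed points, and hence at every closed point, by semicontinuity. As $A$ is reduced, $H_+\oplus H_-$ is an invertible $A$-module.

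For finite local $B$, one of the two modules in (8) is therefore free of rank one. So $\rho_B$ surjects onto $\mathrm{ur}_{\pm\lambda}$ for one choice of sign. Comparing determinants shows that the kernel is $\varepsilon\,\mathrm{ur}_{\pm\lambda}$. Thus $\rho_B$ is special. ∎
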